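\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{A queue model for stationary random graphs on $\mathbb{Z}$
with iid degrees and finite mean connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Deijfen and Jonasson proved that a distribution $F$ on the
non-negative integers is the degree distribution of a stationary simple
graph on $\Z$ with finite mean total edge length per vertex exactly when
$F$ has finite second moment. We give a short, self-contained proof. The
vertices are visited from left to right, and those that still lack edges
wait in a queue to be served in order of arrival. One elementary
inequality shows that this queue has an equilibrium with finite mean
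content. The resulting graph has iid degrees, and its mean total edge
length per vertex is at most $10(\E[D^2]/\E[D])^2$, where $D\sim F$.
\end{abstract}

\section{Introduction}

\noindent A standard way to build a random graph with a given degree
distribution $F$ is to give each vertex an independent $F$-distributed
number of half-edges, or stubs, and then to pair the stubs. When the
vertices are the points of $\Z$, one would like the graph to be
\emph{stationary}, meaning that its law is translation invariant, and
\emph{simple}, meaning that it has no loops or multiple edges. One would
also like the edges to be short, the length of $\{i,j\}$ being $|i-j|$.
Deijfen and Meester (2006) studied pairings in which the stubs first
receive independent random directions, and found that the mean total edge
length at a vertex is then infinite.\medskip

\noindent Deijfen and Jonasson (2006) determined when a finite mean can
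be achieved. Write $D\sim F$ for the degree of the origin and $T$ for the
sum of the lengths of its edges.

\begin{theorem}[Deijfen and Jonasson]\label{th:main}
Let $F$ be a distribution on $\{0,1,2,\ldots\}$. If $F$ has finite second
moment, there is a stationary simple graph on $\Z$ whose degrees are iid
with distribution $F$ and for which $\E[T]<\infty$. Otherwise
$\E[T]=\infty$ for every stationary simple graph on $\Z$ with degree
distribution $F$.
\end{theorem}

\noindent The second statement follows, as in their paper, by counting.
There are two vertices at each positive distance from the origin, so in a
simple graph the $j$th shortest edge at the origin has length at least
$j/2$. Hence $T\geq\sum_{j=1}^Dj/2\geq D^2/4$.\medskip

\noindent For the first statement, Deijfen and Jonasson truncate the
degrees at a high level. Stubs above that level are paired inside certain
random clusters, which are controlled by a covering argument, the
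Baum--Katz theorem and a resampling coupling. Two further pairing schemes
deal with the remaining stubs. The theorem was extended to other
transitive graphs by Jonasson (2009) and to Poisson points in
$\mathbb{R}^d$ by Deijfen (2009). Their constructions on $\Z^d$ and
$\mathbb{R}^d$ also treat high and low degrees separately.\medskip

\noindent The aim of this paper is to show that on $\Z$ a single greedy
rule suffices, with no truncation and no clusters. The rule turns the
unpaired stubs into a queue, and $\E[T]$ is twice the mean number of stubs
in the queue. The only estimate needed is Lemma \ref{lemma:drift}, a
deterministic inequality for one step of the queue.\medskip

\noindent The tools are classical. Bounding a queue through the drift of
a quadratic function goes back to Foster (1953) and Kingman (1962), and
the equilibrium is found by the averaging argument of Krylov and
Bogolyubov (1937). The closest relatives of our rule are the stochastic
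matching models of Mairesse and Moyal (2016), where items arrive one by
one and each is matched only once. In that setting Moyal, Bu\v{s}i\'c and
Mairesse (2021) obtain bi-infinite matchings from a stationary first come,
first matched queue. What we add is a queue that produces simple graphs
with unbounded degrees, and a function whose drift controls it. We have
not seen these used for the present problem.\medskip

\noindent Section 2 describes the model. Section 3 proves the drift
inequality and deduces the first statement of Theorem \ref{th:main}.

\section{A queue model}

\noindent From now on $F$ has finite second moment. If $D=0$ almost
surely, the graph without edges will do, so we assume that $\mu=\E[D]>0$
and put
$$
c=\frac{\E[D^2]}{\mu},\qquad b=c+4c^2.
$$
Give vertex $n$ a number $D_n$ of stubs, where $\{D_n\}$ are iid with
distribution $F$. The vertices arrive from left to right, and those with
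unpaired stubs wait in a queue. When vertex $n$ arrives and finds $k$
vertices waiting, the following happens.

\begin{itemize}
\item[1.] Vertex $n$ is joined by one edge to each of the first
$\min\{D_n,k\}$ vertices in the queue. Each edge uses one stub at either
end.
\item[2.] Vertices that have run out of stubs leave the queue. If $n$ has
stubs left, it joins the queue at the back.
\end{itemize}

\noindent Since $\Z$ has no leftmost vertex, we must run this procedure
in equilibrium. A \emph{state} is a finite, possibly empty, sequence
$x=(x_1,\ldots,x_k)$ of positive integers. Its entries record how many
stubs the waiting vertices have left, and $S(x)=\sum_ix_i$ is their total.
The arrival of a vertex of degree $d$ turns $x$ into the state
$\varphi(x,d)$ obtained as follows: with $m=\min\{d,k\}$, lower each of
$x_1,\ldots,x_m$ by one, append $d-m$, and delete all zeros. The recursion
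\begin{equation}\label{eq:rec}
X_n=\varphi(X_{n-1},D_n)
\end{equation}
defines a Markov chain on the countable set of states. The following
proposition is proved in Section 3.

\begin{prop}\label{prop:pi}
The chain (\ref{eq:rec}) has a stationary distribution $\pi$ with
$\sum_xS(x)\pi(x)\leq b$.
\end{prop}

\noindent For $a\in\Z$, start the chain from $X_a\sim\pi$, independent of
$\{D_n\}_{n>a}$. Since $\pi$ is stationary, the resulting laws are
consistent as $a\to-\infty$. Kolmogorov's extension theorem therefore
gives a stationary process $\{(D_n,X_n)\}_{n\in\Z}$ in which the $D_n$ are
iid with distribution $F$, each $X_n$ has distribution $\pi$, and
(\ref{eq:rec}) holds for all $n$. We regard an entry as keeping its
identity when it is lowered, so that it can be followed forwards and
backwards in time.

\begin{lemma}\label{lemma:finite}
Almost surely, every entry of every $X_n$ was appended at some step
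$i\leq n$ and is deleted at some step $j>n$.
\end{lemma}

\noindent\textbf{Proof:} For $t\geq1$, let $A_t$ be the event that some
entry of $X_0$ is still present in $X_t$, and let $N_t$ be the number of
$j\in\{1,\ldots,t\}$ with $D_j\geq1$. New entries go to the back, so on
$A_t$ the front entry of each of $X_0,\ldots,X_{t-1}$ comes from $X_0$.
The front entry is lowered at every step $j$ with $D_j\geq1$, and hence
$N_t\leq S(X_0)$ on $A_t$. Since $N_t\to\infty$ almost surely, we get
$P(A_t)\to0$. By stationarity, $X_n$ shares an entry with $X_{n-t}$ with
probability $P(A_t)$, and the same holds with $X_{n+t}$ in place of
$X_{n-t}$. Now let $t\to\infty$.\hfill$\Box$\medskip

\noindent Say that an entry appended at step $i$ \emph{belongs} to vertex
$i$. By the lemma, every entry belongs to a vertex. Define a graph on $\Z$
by joining $i$ to $n>i$ whenever the entry belonging to $i$ is lowered at
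step $n$. We call this graph the \emph{queue model}.\medskip

\noindent The graph is simple, since the edge $\{i,n\}$ with $i<n$ can be
created only at step $n$, and only once. If vertex $i$ receives $m$ edges
on arrival, then its entry starts at $D_i-m$ and, by the lemma, is
eventually lowered to zero. Thus $i$ has degree exactly $D_i$. Finally,
the graph is stationary, because it is obtained from a stationary process
by a rule that commutes with translations.

\section{The mean edge length in the queue model}

\noindent It remains to prove Proposition \ref{prop:pi} and the following
bound, which together complete the proof of Theorem \ref{th:main}.

\begin{theorem}\label{th:bound}
In the queue model, $\E[T]=2\E[S(X_0)]\leq 2c+8c^2$.
\end{theorem}

\noindent Note that $c\geq1$, since $D^2\geq D$, so the bound is at most
$10c^2$. When $D$ is a constant, we have $c=D$ and every simple graph has
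$T\geq c^2/4$, so in terms of $c$ the bound has the right order.\medskip

\noindent The idea is that an arriving vertex either spends all its stubs,
which lowers the sum of the entries, or serves every waiting vertex, which
lowers the sum of their squares. To use both effects, define
$$
Q(x)=\sum_ix_i^2,\qquad V(x)=S(x)^2+4c\,Q(x).
$$

\begin{lemma}\label{lemma:drift}
For every state $x$ and every integer $d\geq0$,
$$
V(\varphi(x,d))-V(x)\leq(1+4c)d^2-S(x)\Big(2d-\frac{d^2}{c}\Big).
$$
\end{lemma}

\noindent\textbf{Proof:} Let $x$ have $k$ entries. Write $S,Q,V$ for the
values at $x$, and $S',Q',V'$ for those at $\varphi(x,d)$. If $d\leq k$,
then $S'=S-d$ and $Q'\leq Q$. Hence $V'-V\leq d^2-2Sd$, which is stronger
than the claim.

If $d>k$, then every entry is lowered and the new entry is at most $d$.
Since $(x_i-1)^2\leq x_i^2-x_i$, we get $Q'\leq Q-S+d^2$. Also
$S'\leq S+d$, and therefore
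$$
V'-V\leq 2Sd+d^2+4c(d^2-S)=(1+4c)d^2-2Sd+4S(d-c).
$$
The claim follows because $4(d-c)\leq d^2/c$, which is a rearrangement of
$(d-2c)^2\geq0$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:pi}:} By the choice of $c$
and $b$, we have $\E[2D-D^2/c]=\mu$ and $(1+4c)\E[D^2]=\mu b$. Taking
expectations in Lemma \ref{lemma:drift} thus gives, for every state $x$,
\begin{equation}\label{eq:drift}
\E[V(\varphi(x,D))]\leq V(x)+\mu\big(b-S(x)\big).
\end{equation}
Let $Y_0,Y_1,\ldots$ be the chain started from the empty state. By
(\ref{eq:drift}) and induction, $\E[V(Y_n)]$ is finite and
$$
0\leq\E[V(Y_n)]\leq\mu\sum_{j=0}^{n-1}\big(b-\E[S(Y_j)]\big).
$$
Hence, if $\pi_n$ is the average of the laws of $Y_0,\ldots,Y_{n-1}$, then
$S$ has mean at most $b$ under $\pi_n$.

For each $s$, only finitely many states have $S(x)\leq s$. By Markov's
inequality the sequence $\{\pi_n\}$ is therefore tight, and a subsequence
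converges in total variation to a probability distribution $\pi$. Fatou's
lemma gives $\sum_xS(x)\pi(x)\leq b$. One step of the chain takes $\pi_n$
to the average of the laws of $Y_1,\ldots,Y_n$, which is within $1/n$ of
$\pi_n$ in total variation. Passing to the limit shows that $\pi$ is
stationary.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:bound}:} Let $q_\ell$ be the
probability that $\{0,\ell\}$ is an edge. By stationarity, every pair at
distance $\ell$ is an edge with this probability, so
$\E[T]=2\sum_{\ell\geq1}\ell q_\ell$. The stubs waiting after step $0$ are
exactly those that join a vertex $i\leq0$ to a vertex $j\geq1$, so the
number of such edges is $S(X_0)$. There are $\ell$ pairs $i\leq0<j$ with
$j-i=\ell$, and hence $\E[S(X_0)]=\sum_{\ell\geq1}\ell q_\ell$. By
Proposition \ref{prop:pi}, we conclude that
$\E[T]=2\E[S(X_0)]\leq2b=2c+8c^2$.\hfill$\Box$

\section*{References}

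\noindent Deijfen, M. (2009): Stationary random graphs with prescribed iid
degrees on a spatial Poisson process, \emph{Electr. Commun. Probab.}
\textbf{14}, 81-89.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006): Stationary random graphs on
$\Z$ with prescribed iid degrees and finite mean connections,
\emph{Electr. Commun. Probab.} \textbf{11}, 336-346
(arXiv:1509.06994).\medskip

\noindent Deijfen, M. and Meester, R. (2006): Generating stationary random
graphs on $\Z$ with prescribed i.i.d.\ degrees, \emph{Adv. Appl. Probab.}
\textbf{38}, 287-298.\medskip

\noindent Foster, F.G. (1953): On the stochastic matrices associated with
certain queuing processes, \emph{Ann. Math. Statist.} \textbf{24},
355-360.\medskip

\noindent Jonasson, J. (2009): Invariant random graphs with iid degrees in
a general geography, \emph{Probab. Theory Relat. Fields} \textbf{143},
643-656.\medskip

\noindent Kingman, J.F.C. (1962): Some inequalities for the queue GI/G/1,
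\emph{Biometrika} \textbf{49}, 315-324.\medskip

\noindent Krylov, N. and Bogolyubov, N. (1937): La th\'eorie g\'en\'erale
de la mesure dans son application \`a l'\'etude des syst\`emes dynamiques
de la m\'ecanique non lin\'eaire, \emph{Ann. Math.} \textbf{38},
65-113.\medskip

\noindent Mairesse, J. and Moyal, P. (2016): Stability of the stochastic
matching model, \emph{J. Appl. Probab.} \textbf{53}, 1064-1077
(arXiv:1404.6677).\medskip

\noindent Moyal, P., Bu\v{s}i\'c, A. and Mairesse, J. (2021): A product
form for the general stochastic matching model, \emph{J. Appl. Probab.}
\textbf{58}, 449-468 (see also the version arXiv:1711.02620).

\end{document}
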